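\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Testing regular properties of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider properties defined by a finite automaton running on a known tree whose $n$ leaves hold the input. These include satisfying a read-once formula over a finite alphabet, and every monadic second order property of labelings of a graph of bounded treewidth. Efficient tests under the Hamming distance are known when the tree is a path and for Boolean formulas. Fischer, Goldhirsh and Lachish showed that constant-query testability fails over larger alphabets, but no sublinear upper bound for the general case seems to have been published.

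We prove that for any fixed number of states, the distance to any such property can be estimated within $\epsilon$ using $\exp\big((\log\log n+\log\frac1\epsilon)^{O(1)}\big)$ queries. This is quasi-polynomial in $(\log n)/\epsilon$, and it cannot be made polynomial: a monotone formula over a ternary alphabet requires $(\log n)^{\Omega(\log(1/\epsilon))}$ adaptive queries. Two-sided error is essential, as one-sided tests may require $n^{\Omega(1/\log\log n)}$ queries. One step of the algorithm resembles Ben-Eliezer's method of repairing blocks from their boundaries, in a setting where the boundaries are not part of the input.
\end{abstract}

\section{Introduction}
A property test \cite{GGR,RS} reads a small part of its input and decides whether the input has a given property or is far from having it. An early general result, due to Alon, Krivelevich, Newman and Szegedy \cite{AKNS}, is that every regular language has a test whose query complexity does not depend on the input length. Newman \cite{Newman02} extended this to automata whose transitions vary with the position in the string.

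This paper concerns the corresponding question for trees. We work in the massively parametrized model \cite{Newman10}: the tree and the automaton are known in advance, and only the letters at the leaves have to be queried. Notation is collected in Subsection \ref{subsec:notation}.

\subsection{Properties of bounded width}
Let $T$ be a rooted tree with leaf set $[n]$ in which every inner node has two children. An \emph{automaton of width $w$} on $T$ has a set of at most $w$ \emph{states} at each node. Each inner node has a set of \emph{legal triples}, each consisting of a state of the node and a state of each child. Each leaf has a set of \emph{legal pairs}, each consisting of a state and a letter of the alphabet $\Sigma$. Some states of the root are \emph{accepting}.

An input $a\in\Sigma^n$ is accepted if states can be assigned to the nodes so that all triples and pairs are legal and the state of the root is accepting. The set of accepted inputs, assumed non-empty, is a \emph{property of width $w$}. The tree may have any shape, and different nodes may have different rules. Here are some examples.

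\begin{description}
\item[Regular languages and branching programs] If the inner nodes of $T$ form a path, we get oblivious read-once branching programs of bounded width. These include all regular languages.

\item[Read-once formulas] A read-once formula over $\Sigma$ is a tree whose leaves are distinct variables and whose gates are functions $\Sigma^j\to\Sigma$. It is satisfied if its output lies in a given subset of $\Sigma$. If all gates have arity at most $k$, then satisfaction has width at most $|\Sigma|^k$: absorb the unary gates, and replace every other gate by binary nodes that collect its arguments.

\item[Graphs of bounded treewidth] Let $\varphi(X_1,\dots,X_r)$ be a monadic second order (MSO) formula whose free variables are sets of vertices or edges, and let $G$ be a known graph of treewidth at most $k$. The input specifies the sets $X_i$ by labeling the vertices and edges of $G$. The proof of Courcelle's theorem \cite{ALS,Courcelle} gives an automaton that evaluates $\varphi$ on a binary tree decomposition of $G$, with a number of states depending only on $\varphi$ and $k$. It reads each label at one designated node. Attaching the labels as leaves shows that the property has bounded width. Examples are that a subgraph of $G$ is connected, is $3$-colorable, or is Hamiltonian.
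\end{description}

\subsection{Previous results}
\paragraph{Paths}
When the inner nodes form a path, every property of bounded width is testable with a number of queries independent of $n$ \cite{AKNS,Newman02}.

\paragraph{Formulas}
Fischer, Goldhirsh and Lachish \cite{FGL} proved the same for Boolean read-once formulas of bounded arity. For monotone Boolean gates they also estimated the distance. They then showed that these results do not extend to larger alphabets: there are formulas over four letters, and monotone formulas over five, whose tests need a number of queries that grows with $n$. For adaptive tests their bound is $\Omega(\log\log n)$. To our knowledge, the literature leaves the query complexity of general read-once formulas anywhere between this bound and the trivial bound $n$.

\paragraph{Tree languages}
The question of extending \cite{AKNS} to trees goes back to Chockler and Kupferman \cite{CK}. Magniez and de Rougemont \cite{MdR} obtained constant-query tests for an edit distance in which moving an entire subtree is a single operation. That distance can be far smaller than the Hamming distance, so their test does not apply here.

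\subsection{Our results}
\subsubsection{Upper bounds}
Our main result applies to all properties of bounded width. It estimates the distance, and therefore also gives tolerant tests in the sense of \cite{PRR}.

\begin{thm}\label{thm:main}
Fix $w\ge1$. Let $\mathcal P\subseteq\Sigma^n$ be a property of width $w$, where $n\ge2$, and let $0<\epsilon\le1/2$. There is an adaptive algorithm that, with probability at least $2/3$, estimates the relative Hamming distance of its input from $\mathcal P$ within an additive error of $\epsilon$, using
\[
\exp\left(O_w\Big(\log^{6w^2+1}\frac{\log n}{\epsilon}\Big)\right)
\]
queries. In particular, $\mathcal P$ is $\epsilon$-testable within the same bound.
\end{thm}

\begin{cor}
For fixed $\epsilon>0$, the following are $\epsilon$-testable with $\exp((\log\log n)^{O(1)})$ queries: satisfying a read-once formula of bounded arity over a fixed finite alphabet, and any fixed MSO property of labelings of a graph of bounded treewidth.
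\end{cor}

\subsubsection{Lower bounds}
The bound of Theorem \ref{thm:main} cannot be replaced by a polynomial in $(\log n)/\epsilon$, or even by $f(\epsilon)(\log n)^{O(1)}$ for an arbitrary function $f$.

\begin{thm}[Two-sided tests]\label{thm:two}
Let $L$ be sufficiently large, let $1\le j\le32L$, and set $n=(32L)^{jL}$ and $\epsilon=256^{-j}$. There is a read-once formula on $n$ variables, with monotone binary gates over $\{0,1,2\}$, for which every $\epsilon$-test makes at least $(\log n)^{j/9}$ queries, even if it is adaptive.
\end{thm}

For $j=\lceil\log L\rceil$ we have $\epsilon=(\log n)^{-\Theta(1)}$, and the lower bound is $\exp(\Omega((\log\log n)^2))$. With one-sided error the complexity is much larger.

\begin{thm}[One-sided tests]\label{thm:one}
For infinitely many $n$ there is a read-once formula on $n$ variables, with monotone binary gates over $\{0,1,2\}$, for which every one-sided error $\frac12$-test makes $n^{\Omega(1/\log\log n)}$ queries.
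\end{thm}

Together with \cite{FGL}, Theorem \ref{thm:two} shows that constant-query testability of bounded-arity read-once formulas stops exactly at alphabet size two.

\subsection{Proof ideas and techniques}
\subsubsection{Upper bound}
We borrow terminology from Ben-Eliezer's test for local properties of arrays \cite{BE}. There, a block is \emph{repairable} if its interior can be corrected while its boundary stays fixed. Repairs of disjoint blocks do not interfere with one another, so the distance from the property is controlled by the maximal unrepairable blocks. If the states of our automaton were written in the input, the same reasoning would give a test that inspects a few random paths. The difficulty is that the states are not given.

We therefore maintain an implicit assignment of states, called a \emph{run}, and let it supply the boundaries. A run may break the rules at a cost. We improve it by repairing blocks. The run is never written down: whenever one of its states is needed, we recompute that state from a few states of earlier runs. The query complexity is thus exponential in the number of improvement rounds. On a tree of height $h=O(\log n)$, ordinary dynamic programming takes $h$ rounds. We use only $(\log(h/\epsilon))^{O(1)}$.

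\paragraph{Repairs have smaller width}
Compare the current run with an optimal one, and cut the tree at the nodes where they agree. Inside each resulting block, the optimal run avoids the current state. Finding the best repair is therefore a problem with one state fewer, which we solve by induction. Since the extent of the block is unknown, runs in the smaller problem must be allowed to \emph{stop}.

\paragraph{Choosing disjoint repairs}
A repair with a small gain may overlap many better ones. To prevent this we put prices on the nodes, take the topmost repairs whose gain covers the price of their block, and double the prices in those blocks. Within logarithmically many rounds, every node becomes unrepairable at the current prices. At that point the total price bounds the possible improvement, and one of the rounds has achieved a logarithmic fraction of it.

\paragraph{Keeping the run alive}
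The width decreases only where the current run has not stopped. We therefore offer a large bonus for reaching a prescribed depth, and withdraw the bonus slowly while making repairs. We try all depths. The useful one is the median of the depth at which the optimal run stops along a random path. That stopping depth has entropy at most $\ln h$, which implies that $O(\log h)$ repetitions halve the error.

\subsubsection{Lower bounds}
We use a tree of gates, each of which tolerates one bad child. A one-sided test must find two bad children at each level, recursively. For two-sided tests, we compare inputs in which every gate has one corrupted child with inputs in which every gate has zero or two.

\subsection{Other related work}
\paragraph{Techniques}
Induction on the width is also the basis of Newman's test \cite{Newman02}. Simulating rounds of local improvement on demand goes back to Nguyen and Onak \cite{NO}. Our price updates follow the multiplicative weights approach to packing problems \cite{GK,LN}. Nested sampling is used for stochastic control by Kearns, Mansour and Ng \cite{KMN}, and for optimal stopping by Chen and Goldberg \cite{CG}. A bound of the form $(\log n)^{\Omega(\log(1/\epsilon))}$ was proved by Newman and Varma \cite{NV} for non-adaptive estimation of the longest increasing subsequence.

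\paragraph{Other models}
Our graph examples belong to the subgraph testing model of Goldreich and Ron \cite{GR}. Adler and Harwath \cite{AH} test MSO properties of an \emph{unknown} structure of bounded degree and treewidth. There the structure itself may be edited, and the results are incomparable to ours. If the tree is hidden in a string of parentheses, polynomially many queries can be necessary \cite{FMS}.

\subsection{Discussion}
\paragraph{The remaining gap}
We do not determine the power of the logarithm in Theorem \ref{thm:main}, or whether it must grow with $w$. In particular, a bound of the form $(\log n)^{f(w,\epsilon)}$ is consistent with our results.

\paragraph{Restricted tests}
Our algorithm is adaptive and has two-sided error. We leave open whether adaptivity is needed, and whether Theorem \ref{thm:one} is tight.

\subsection{Notation}\label{subsec:notation}
The relative Hamming distance between two inputs is the fraction of positions in which they differ. An \emph{$\epsilon$-test} for $\mathcal P$ accepts each member of $\mathcal P$, and rejects each input at distance at least $\epsilon$ from $\mathcal P$, with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a member. We write $\log$ for $\log_2$ and $x_+$ for $\max(x,0)$. Implicit constants in the upper bound may depend on the width.

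The subtree rooted at a node $v$ is $T_v$. A \emph{random path} from $v$ is the path to a uniformly random leaf of $T_v$, and $\mu_v(u)$ is the probability that it visits $u$. Throughout, $h\ge2$ bounds the number of nodes on a root-to-leaf path. Thus $\sum_{u\in T_v}\mu_v(u)\le h$.

\paragraph{Organization}
Section \ref{sec:runs} reduces Theorem \ref{thm:main} to an optimization problem. Section \ref{sec:repair} presents the repair step, and Section \ref{sec:long} uses it to solve that problem. Section \ref{sec:lower} proves the lower bounds.

\section{Runs and tables}\label{sec:runs}
We first balance the tree. This is a standard argument in the style of Brent \cite{Brent}.

\begin{lem}\label{lem:balance}
Every property of width $w$ is defined by an automaton of width $w^2$ on a tree of height $O(\log n)$.
\end{lem}
\begin{proof}
For a node $u$, let $[u]$ be the piece consisting of the leaves of $T_u$, with the states of $u$. For a proper descendant $x$ of $u$, let $[u,x]$ consist of the leaves of $T_u$ outside $T_x$. Its states are pairs of a state of $u$ and a state of $x$. An input \emph{attains} a state of a piece if that state extends to an assignment that is legal at all nodes of $T_u$, or of $T_u\setminus T_x$, respectively.

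We may split $[u]$ into $[u,x]$ and $[x]$. We may split $[u,x]$ into $[u,z]$ and $[z,x]$, for $z$ strictly between $u$ and $x$. If $x,x'$ are the children of $u$, we may replace $[u,x]$ by $[x']$. In each case, a state of the piece is attained exactly when it is compatible, under a fixed relation, with attained states of the parts. Hence any recursive decomposition gives an automaton of width $w^2$ for the same property. Its unary nodes can be removed by composing relations.

A piece $[u]$ with $m\ge2$ leaves splits into parts with at most $2m/3$ leaves each. In a piece $[u,x]$ with $m$ leaves, the path from $u$ to $x$ has an edge $zz'$ such that $[u,z]$ and $[z',x]$, if present, have at most $m/2$ leaves each. Splitting these off leaves $[z,z']$, which we replace by a piece of the first type. So the number of leaves drops by a constant factor within a constant number of steps.
\end{proof}

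\begin{definition}[Reward system, run, table]
A \emph{reward system} of width $w\ge0$ and bound $M$ on $T$ assigns a number $r_u(s,t_0,t_1)$ to every inner node $u$, state $s\in[w]$, and $t_0,t_1\in[w]\cup\{\bot\}$. It also assigns a number $r_u(s)$ to every leaf $u$ and $s\in[w]$. All these numbers lie in $[-M,M]$.

A \emph{position} is a pair $\alpha=(v,s)$ of a node and a state. A \emph{run} from $\alpha$ is a map $y\colon T_v\to[w]\cup\{\bot\}$ with $y_v=s$, such that the children of a node mapped to $\bot$ are mapped to $\bot$. The run is \emph{alive} at $u$ if $y_u\ne\bot$. In that case $r_u(y)$ denotes the reward at $u$ for the values of $y$ at $u$ and its children. Otherwise $r_u(y)=0$. Set
\[
\val(y)=\sum_{u\in T_v}\mu_v(u)\,r_u(y),
\]
and let $\OPT(\alpha)$ be the largest value of a run from $\alpha$.

A \emph{table} $R$ consists of a run $R_\alpha$ from each position $\alpha$. Its \emph{error} at $\alpha$ is $\OPT(\alpha)-\val(R_\alpha)$.
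\end{definition}

A reward system has no illegal moves, and $|\val(y)|\le Mh$ for every run. We construct tables using the following kind of computation.

\begin{definition}[Layered computation]
A \emph{layered computation} with parameter $P$ is a finite collection of entries arranged in layers. Layer $0$ holds the data. Every other entry is of one of two types.
\begin{itemize}
\item A \emph{direct entry} is a deterministic function of at most $P$ entries of earlier layers, which may be chosen adaptively.
\item An \emph{estimate} is specified by a node $v$, a precision $\xi$, and entries $f(u)$, $u\in T_v$, of earlier layers, with $|f(u)|\le P\xi/h$. Its value may be any number within $\xi$ of $\sum_u\mu_v(u)f(u)$.
\end{itemize}
Guarantees about a computation must hold for all permitted values of its estimates. The \emph{depth} of a computation is its number of layers. For $\ell\ge\log h$, it has \emph{scale} $\ell$ if $P=2^{O(\ell)}$ and it has $(n2^\ell)^{O(1)}$ entries.
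\end{definition}

A table is stored with one entry for the value of each of its runs at each node. Given several tables, we can \emph{select} among them in $O(1)$ layers: at each position, estimate the values of the competing runs with precision $\xi$, and keep the run with the largest estimate. This loses at most $2\xi$ compared with the best run.

\begin{lem}\label{lem:evaluate}
Any one entry of a computation of depth $\Lambda$ and scale $\ell$ can be evaluated, with success probability $9/10$, by reading $2^{O(\ell\Lambda)}$ data entries.
\end{lem}
\begin{proof}
Let $N$ be the number of entries. As $n\le2^h$, we have $\log N=2^{O(\ell)}$. Implement each estimate by summing $f$ along a random path from $v$, and averaging over $O(P^2\log(10N))$ independent paths. Suppose that all entries are computed in order. If all previous estimates are accurate, Hoeffding's inequality shows that the next one fails with probability at most $1/(10N)$. So with probability $9/10$ none fails.

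Now compute only the entries needed for the requested one, recursively, storing each entry once it is computed. The output has the same distribution. Each entry reads $2^{O(\ell)}$ earlier entries, and the recursion has depth at most $\Lambda$.
\end{proof}

Sections \ref{sec:repair} and \ref{sec:long} prove the following theorem.

\begin{thm}\label{thm:table}
Fix $w\ge0$. Let $0<\eta\le M$ and $\ell=\log(Mh/\eta)$. There is a computation of depth $O(\ell^{6w})$ and scale $\ell$ that takes a reward system of width $w$ and bound $M$ as its data, and produces a table whose error is at most $\eta$ at every position.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:balance}, so that $h=O(\log n)$. Delete every state that is attained by no input. Since $\mathcal P$ is non-empty, every node retains a state. By duplicating states, we may assume that every node has exactly $w^2$. Given the input $a$, assign reward $0$ to every legal triple and to every leaf state that is legal with the letter of $a$ at that leaf. Assign reward $-1$ in all other cases, including all triples containing $\bot$. Each reward can be found with at most one query.

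Let $v$ be the root. We claim that $-\OPT(v,s)$ is the distance from $a$ to the nearest input $a'$ attaining $s$. A legal assignment for $a'$ is a run with nonzero rewards only at leaves where $a$ and $a'$ differ, which gives one inequality. Conversely, let $y$ be any run from $(v,s)$, and consider the topmost nodes $u$ with $r_u(y)=-1$. Their subtrees are disjoint. In each of them, rewrite the letters so that the state $y_u$ is attained. The resulting input attains $s$, and the fraction of letters changed is at most $-\val(y)$. This proves the claim.

Apply Theorem \ref{thm:table} with width $w^2$, $M=1$ and $\eta=\epsilon/2$. Estimate $\val(R_{(v,s)})$ with precision $\epsilon/2$ for each accepting $s$, and output minus the largest estimate. Here $\ell=O(\log((\log n)/\epsilon))$, so Lemma \ref{lem:evaluate} gives the stated query complexity. For a test, estimate the distance within $\epsilon/3$.
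\end{proof}

\section{Repairing blocks in parallel}\label{sec:repair}
We prove Theorem \ref{thm:table} by induction on $w$. For $w=0$ there are no positions and nothing to prove. From now on, let $w\ge1$ and assume the theorem for $w-1$.

Let $R$ be a table and let $y$ be a run from $\alpha$. The \emph{splice} $y^R$ is obtained as follows. For every topmost node $c$ at which $R_\alpha$ is not alive, if $y_c\ne\bot$, replace $y$ on $T_c$ by $R_{(c,y_c)}$. This section shows how to recover a fraction of the advantage of any splice.

\begin{lem}\label{lem:repair}
Let $0<\xi\le M$, $\ell=\log(Mh/\xi)$ and $J=\lfloor\log(16Mh^2/\xi)\rfloor+2$. Given a reward system of width $w$ and bound $M$, and a table $R$, a computation of depth $O(\ell^{6w-5})$ and scale $\ell$ produces a table $R'$ such that
\[
\val(R'_\alpha)\ \ge\ \Big(1-\frac1J\Big)\val(R_\alpha)+\frac1J\val(y^R)-\xi
\]
for every position $\alpha$ and every run $y$ from $\alpha$. In particular, taking $y=R_\alpha$ gives $\val(R'_\alpha)\ge\val(R_\alpha)-\xi$.
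\end{lem}

All positions are treated in parallel. For the rest of the section fix $\alpha=(v,s)$, write $\rho=R_\alpha$, and let $A$ be the set of nodes at which $\rho$ is alive. Set $\zeta=\xi/(8h)$.

\begin{definition}[Repair, block, gain]
Let $u\in A$ and let $z$ be a run from $(u,\rho_u)$. The \emph{block} $B(z)$ consists of $u$ and all $x\in A\cap T_u$ such that $z$ differs from $\rho$ at every node of the path from $u$ to $x$ other than $u$. We call $z$ a \emph{repair at $u$} if the following hold for every child $c\notin B(z)$ of a node of $B(z)$.
\begin{itemize}
\item If $c\in A$, in which case $z_c=\rho_c$, then $z$ equals $\rho$ on $T_c$.
\item If $c\notin A$ and $z_c\ne\bot$, then $z$ equals $R_{(c,z_c)}$ on $T_c$.
\end{itemize}
The \emph{gain} of $z$ is $g(z)=\val(z)-\val(\rho|_{T_u})$. To \emph{apply} $z$ is to replace $\rho$ by $z$ wherever they differ.
\end{definition}

\begin{obs}\label{obs:disjoint}
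Repairs $z^u$ at nodes $u$, with pairwise disjoint blocks, can be applied together. The result is a run of value $\val(\rho)+\sum_u\mu_v(u)g(z^u)$. Moreover, every splice $y^R$ is obtained in this way from repairs whose blocks partition $A$.
\end{obs}
\begin{proof}
A repair at $u$ changes states only in $B(z)\setminus\{u\}$ and in the subtrees outside $A$ that hang from $B(z)$. It changes rewards only in $B(z)$ and in those subtrees. Repairs with disjoint blocks therefore affect disjoint sets of rewards, which proves the first assertion.

For the second, assign each $x\in A$ to its lowest ancestor $u$, possibly $x$ itself, with $y_u=\rho_u$. The nodes assigned to $u$ form the block of a repair that agrees with $y$ on these nodes and their children. Applying all these repairs gives $y^R$.
\end{proof}

Given \emph{prices} $p\colon A\to[0,8Mh]$, the price of a repair $z$ at $u$ is $p(z)=\sum_{x\in B(z)}\mu_u(x)p(x)$. Its \emph{profit} is $g(z)-p(z)$. The next lemma is where the induction hypothesis is used.

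\begin{lem}\label{lem:classify}
Given prices, a computation of depth $O(\ell^{6(w-1)})$ and scale $\ell$ labels each $u\in A$ as \emph{repairable} or \emph{unrepairable}, so that the following hold.
\begin{itemize}
\item If $u$ is repairable, the computation provides a repair $z^u$ at $u$ with nonnegative profit.
\item If $u$ is unrepairable, every repair at $u$ has profit at most $5\zeta$.
\end{itemize}
\end{lem}
\begin{proof}
For each node $c\in T_v$, we define its \emph{endings}, which are elements of $[w]\cup\{\bot\}$, and their \emph{credits}.
\begin{itemize}
\item If $c\in A$, the endings are $\rho_c$, with credit $0$, and $\bot$, with credit
\[
-\sum_{x\in A\cap T_c}\mu_c(x)\big(r_x(\rho)+p(x)\big).
\]
\item If $c\notin A$, the endings are $\bot$, with credit $0$, and each $t\in[w]$, with credit $\val(R_{(c,t)})$.
\end{itemize}
For a repair $z$ at $u$, let $K$ be the set of nodes of $B(z)$ at which $z$ is alive. Let $\partial K$ be the set of children of nodes of $K$ that lie outside $K$. Then $z_c$ is an ending for each $c\in\partial K$, the repair is determined by its values on $K\cup\partial K$, and its profit is
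\begin{equation}\label{eq:profit}
\sum_{x\in K}\mu_u(x)\big(r_x(z)-r_x(\rho)-p(x)\big)+\sum_{c\in\partial K}\mu_u(c)\cdot(\text{credit of }z_c\text{ at }c).
\end{equation}
Estimate all credits with precision $\zeta$. A path meets $\partial K$ at most once, so using the estimates changes \eqref{eq:profit} by at most $\zeta$.

We define a reward system $r'$ of width $w-1$ on $T_v$. Outside $A$ all its rewards are zero. At $x\in A$, identify its states with $[w]\setminus\{\rho_x\}$. Let $t'$ be a state of the new system, or $\bot$, at a child $c$ of $x$. If $c\in A$ and $t'\ne\bot$, the only \emph{interpretation} of $t'$ is $t'$ itself, with credit zero. Otherwise its interpretations are the endings at $c$, with their estimated credits. For $x\in A$ with children $c_0,c_1$, set
\[
r'_x(t,t_0',t_1')=\max\big[r_x(t,t_0,t_1)+\mu_x(c_0)\kappa_0+\mu_x(c_1)\kappa_1\big]-r_x(\rho)-p(x),
\]
where $t_i$ ranges over the interpretations of $t_i'$, and $\kappa_i$ is its credit. For a leaf $x\in A$, set $r'_x(t)=r_x(t)-r_x(\rho)-p(x)$. These rewards are bounded by $O(Mh^2)$.

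The same formulas make sense for $t=\rho_x$. Define a \emph{candidate at $u$} to be a run of $r'$ on $T_u$, except that its state at $u$ is $\rho_u$. Choosing maximizing interpretations turns a candidate into a repair at $u$. By \eqref{eq:profit}, the profit of this repair is within $\zeta$ of the value of the candidate. Conversely, a repair gives a candidate by putting $\bot$ outside $K$. The value of that candidate is at least the profit minus $\zeta$.

By induction, compute a table for $r'$ with error at most $\zeta$. For each $u\in A$, consider the at most $w^2$ candidates that choose values at the children of $u$ and then follow this table. Estimate their values with precision $\zeta$. Let $\pi(u)$ be the largest estimate, and let $z^u$ be the corresponding repair. The profit of $z^u$ is at least $\pi(u)-2\zeta$, and the profit of every repair at $u$ is at most $\pi(u)+3\zeta$. Label $u$ repairable exactly when $\pi(u)\ge2\zeta$.

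The state of $z^u$ at a node is determined by $O(h)$ entries associated with the path to that node. So only $O(1)$ layers are needed in addition to the inductive call.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:repair}]
Start with prices $p_1\equiv\zeta$, and perform the following for $j=1,\dots,J$.
\begin{enumerate}
\item Apply Lemma \ref{lem:classify} with the prices $p_j$.
\item Scan $A$ from the top down. Choose $z^u$ whenever $u$ is repairable and does not lie in the block of a repair already chosen in this round.
\item Let $\rho^j$ be the result of applying the chosen repairs to $\rho$. Obtain $p_{j+1}$ from $p_j$ by doubling the prices in their blocks.
\end{enumerate}
Every round starts from the same run $\rho$. The choice of $J$ gives $2Mh<2^{J-1}\zeta\le4Mh$, so the prices stay in the permitted range. If two blocks intersect, one of them contains the top node of the other. Hence the blocks chosen in a round are disjoint. They also cover all nodes that are repairable in that round.

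Let $G_j=\val(\rho^j)-\val(\rho)$ and $W_j=\sum_{x\in A}\mu_v(x)p_j(x)$. The chosen repairs have nonnegative profit, so Observation \ref{obs:disjoint} gives $W_{j+1}-W_j\le G_j$. Therefore
\[
W_{J+1}\le h\zeta+\sum_{j=1}^JG_j.
\]

Every $u\in A$ is unrepairable in some round. Otherwise its price in round $J$ would be $2^{J-1}\zeta>2Mh$, which exceeds every possible gain, and $u$ could not be repairable in that round. Since prices only increase, every repair $z$ satisfies $g(z)\le p_{J+1}(z)+5\zeta$. Sum this inequality, with weights $\mu_v(u)$, over the repairs that make up $y^R$ in Observation \ref{obs:disjoint}. We get
\[
\val(y^R)-\val(\rho)\le W_{J+1}+5h\zeta\le6h\zeta+\sum_{j=1}^JG_j.
\]
Thus some $G_j$ is at least $(\val(y^R)-\val(\rho))/J-6h\zeta$. Select $R'_\alpha$ among $\rho^1,\dots,\rho^J$ with precision $\zeta$. The total loss is at most $6h\zeta+2\zeta\le\xi$, as required.

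The outcome of the scan at a node is determined by the labels and repairs on the path from $v$ to that node, which involve $O(h^2)$ entries. So steps 2 and 3 take $O(1)$ layers, and the total depth is $O(J\ell^{6(w-1)})=O(\ell^{6w-5})$. There are $O(nJ)$ inductive calls over all positions, so the computation has scale $\ell$.
\end{proof}

\section{Long runs and the proof of Theorem \ref{thm:table}}\label{sec:long}
If $R_\alpha$ stops early, Lemma \ref{lem:repair} makes little progress, because the splice soon returns to the old table. This section overcomes that difficulty.

For the analysis, fix at each position an optimal choice of values for the children. Following these choices from $\alpha$ gives an optimal run $Y_\alpha$. Following them along a random path gives a Markov chain $X_0=\alpha,X_1,\dots$ on positions. The chain dies when it meets $\bot$, or after it visits a leaf. We write $\E_\alpha$ for expectation over this chain. For a function $f$ on positions and a stopping time $\tau\ge0$, we take $f(X_\tau)=0$ if the chain has died by time $\tau$.

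Fix a depth $D\in\{0,\dots,h-1\}$, measured from the root of $T$. For a run $y$, let $q(y)$ be the probability that a random path from its starting node visits a node of depth $D$ at which $y$ is alive. Write $q(\alpha)=q(Y_\alpha)$. Call $\alpha$ \emph{likely} if $q(\alpha)>1/4$, and \emph{unlikely} otherwise. In particular, all positions deeper than $D$ are unlikely.

For a table with error function $e$, define
\[
\bar e_D(\alpha)=\max_\tau\ \E_\alpha\big[e(X_\tau)\cdot\mathbf 1\{X_\tau\text{ is unlikely}\}\big],
\]
where the maximum is over stopping times. This function is nonnegative, and it is at least $e$ at unlikely positions. Composing stopping times shows that
\begin{equation}\label{eq:super}
\E_\alpha[\bar e_D(X_\tau)]\le\bar e_D(\alpha)\qquad\text{for every stopping time }\tau.
\end{equation}

\subsection{Withdrawing a bonus}
\begin{lem}\label{lem:bonus}
Let $0<\theta\le M$ and $\ell=\log(Mh/\theta)$. Given $D$ and a table $R$ with error function $e$, a computation of depth $O(\ell^{6w-2})$ and scale $\ell$ produces a table whose error at every position $\alpha$ is at most $\bar e_D(\alpha)+\theta$.
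\end{lem}
\begin{proof}
For $0\le\lambda\le8Mh$, add $\lambda$ to all rewards at depth $D$. The value of a run becomes
\[
\val^\lambda(y)=\val(y)+\lambda q(y).
\]
The symbols $\OPT$ and $Y_\alpha$ continue to refer to the original rewards. We apply Lemma \ref{lem:repair} to these systems with bound $9Mh$ and a precision $\xi$ to be fixed below. Let $J$ be the resulting parameter, and set
\[
\lambda_i=8Mh\Big(1-\frac1{8J}\Big)^i,\qquad N=\lceil\log(\lambda_0/\xi)\rceil.
\]
Say that a table $S$ is \emph{$(\lambda,\delta)$-good} if $\val^\lambda(S_\alpha)\ge b_\lambda(\alpha)-\delta$ for all $\alpha$, where
\[
b_\lambda(\alpha)=\OPT(\alpha)+\lambda\big(q(\alpha)-\tfrac14\big)_+-\bar e_D(\alpha).
\]
At an unlikely position, the given run $R_\alpha$ satisfies $\val^\lambda(R_\alpha)\ge b_\lambda(\alpha)$ for every $\lambda\ge0$.

\paragraph{The first table}
Let $F_\alpha$ be any fixed run from $\alpha$ that is alive throughout its subtree. Then $q(F_\alpha)\ge q(\alpha)$ and $\val(F_\alpha)\ge\OPT(\alpha)-2Mh=\OPT(\alpha)-\lambda_0/4$. So $\val^{\lambda_0}(F_\alpha)\ge b_{\lambda_0}(\alpha)$ at likely positions. Selecting between $F$ and $R$ according to $\val^{\lambda_0}$, with precision $\xi$, gives a $(\lambda_0,2\xi)$-good table.

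\paragraph{One repair step}
Suppose that $S$ is $(\lambda,\delta)$-good, and let $S'$ be obtained from it by Lemma \ref{lem:repair}, applied to $\val^\lambda$. Then $S'$ is $(\lambda,\delta+\xi)$-good. We claim that at a likely position,
\begin{equation}\label{eq:surplus}
\val^\lambda(S'_\alpha)\ge b_\lambda(\alpha)+\frac{\lambda}{4J}\,q(S_\alpha)-\delta-\xi.
\end{equation}
Let $\tau$ be the first time at which the chain from $\alpha$ is at a node where $S_\alpha$ is not alive. The splice $Y_\alpha^S$ follows $Y_\alpha$ until time $\tau$, and then follows $S_{X_\tau}$. Since $S$ is good, every position $\beta$ satisfies
\[
\val^\lambda(Y_\beta)-\val^\lambda(S_\beta)\le\lambda\min\big(q(\beta),\tfrac14\big)+\bar e_D(\beta)+\delta.
\]
We can have $q(X_\tau)>0$ only if $X_\tau$ has depth at most $D$, and this has probability at most $1-q(S_\alpha)$. Taking expectations and using \eqref{eq:super}, we obtain
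\begin{align*}
\val^\lambda(Y_\alpha^S)&\ge\OPT(\alpha)+\lambda q(\alpha)-\frac\lambda4\big(1-q(S_\alpha)\big)-\bar e_D(\alpha)-\delta\\
&=b_\lambda(\alpha)+\frac\lambda4\,q(S_\alpha)-\delta.
\end{align*}
Lemma \ref{lem:repair} with $y=Y_\alpha$ now gives \eqref{eq:surplus}.

\paragraph{Lowering the bonus}
Suppose that $S^0$ is $(\lambda_i,\delta)$-good. Perform $N$ successive repair steps with bonus $\lambda_i$, obtaining $S^1,\dots,S^N$. Then select among $R,S^0,\dots,S^N$ according to $\val^{\lambda_{i+1}}$, with precision $\xi$. We claim that the result is $(\lambda_{i+1},\delta+(N+2)\xi)$-good.

At unlikely positions this follows from the presence of $R$. Let $\alpha$ be likely. Since $b_{\lambda_{i+1}}\le b_{\lambda_i}$, it suffices to find $k$ with
\[
\val^{\lambda_{i+1}}(S^k_\alpha)\ge b_{\lambda_i}(\alpha)-\delta-N\xi.
\]
Lowering the bonus decreases the value of a run $y$ by $\lambda_iq(y)/(8J)$. If $q(S^0_\alpha)\le\xi/\lambda_i$, we can therefore take $k=0$. Otherwise, as $2^N\xi/\lambda_i\ge1$ and $q\le1$, there is some $1\le k\le N$ with $q(S^k_\alpha)\le2q(S^{k-1}_\alpha)$. For this $k$ the decrease is at most $\lambda_iq(S^{k-1}_\alpha)/(4J)$. This is covered by \eqref{eq:surplus}, applied to the $(\lambda_i,\delta+(k-1)\xi)$-good table $S^{k-1}$.

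\paragraph{Conclusion}
After $I=\lceil8J\ln(\lambda_0/\xi)\rceil$ such stages we have $\lambda_I\le\xi$. Removing this last bonus costs at most $\xi$. Hence the error of the final table under the original rewards is at most
\[
\bar e_D(\alpha)+\big(I(N+2)+3\big)\xi=\bar e_D(\alpha)+O\big(\xi\log^3(Mh/\xi)\big).
\]
The last term is at most $\theta$ for $\xi=c\theta^2/(Mh)$, where $c>0$ is a small absolute constant. With this choice $\log(Mh/\xi)=O(\ell)$. We made $IN=O(\ell^3)$ successive calls to Lemma \ref{lem:repair}, so the depth is $O(\ell^{6w-2})$.
\end{proof}

\subsection{Choosing the depth}
Let $Z$ be the depth of the last position visited by the chain. Let $H(\alpha)\le\ln h$ be the entropy of $Z$, in nats, when the chain starts at $\alpha$.

\begin{lem}\label{lem:entropy}
For every position $\alpha$ there is a depth $D$ such that, for every stopping time $\tau$,
\[
\E_\alpha\big[(8H(X_\tau)+1)\cdot\mathbf 1\{X_\tau\text{ is unlikely}\}\big]\le8H(\alpha).
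\]
\end{lem}
\begin{proof}
Let $D$ be a median of $Z$, so that $\Pr_\alpha[Z\ge D]\ge1/2$ and $\Pr_\alpha[Z\le D]\ge1/2$. Let $\beta$ be unlikely. If its depth is at most $D$, then $\Pr_\beta[Z\ge D]=q(\beta)\le1/4$. Otherwise $\Pr_\beta[Z\le D]=0$. In both cases, the laws of $Z$ from $\beta$ and from $\alpha$ have total variation distance at least $1/4$. By Pinsker's inequality, the Kullback--Leibler divergence of the first from the second is at least $1/8$.

Condition on the history of the chain up to time $\tau$. The conditional law of $Z$ is its law from $X_\tau$, or a point mass if the chain has died. The mutual information between $Z$ and this history is therefore $H(\alpha)-\E_\alpha[H(X_\tau)]$. It also equals the expected divergence of the conditional law from the original one. Thus
\[
H(\alpha)-\E_\alpha[H(X_\tau)]\ge\tfrac18\Pr\nolimits_\alpha[X_\tau\text{ is unlikely}],
\]
and the lemma follows because $H\ge0$.
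\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:table}]
Set $m=\lceil16\ln h\rceil$ and $\theta=\eta/(12m)$. A \emph{phase} applies Lemma \ref{lem:bonus} to the current table for all $h$ depths in parallel, and selects among the results with precision $\theta$. If the error function was $e$, it becomes at most $\min_D\bar e_D+3\theta$.

Suppose that all errors are initially at most $\Delta$, and let $e_k$ be the error function after $k$ phases. We claim that for $k\ge1$,
\begin{equation}\label{eq:decay}
e_k(\alpha)\le\Delta\min\Big(1,\frac{8H(\alpha)}k\Big)+3k\theta.
\end{equation}
Indeed, suppose that $k=0$ or that \eqref{eq:decay} holds for $k$. Since $\min(1,x/k)\le(x+1)/(k+1)$ for $x\ge0$ and $k\ge1$, in either case
\[
e_k(\beta)\le\Delta\min\Big(1,\frac{8H(\beta)+1}{k+1}\Big)+3k\theta\qquad\text{for all }\beta.
\]
Substitute this into the definition of $\bar e_D(\alpha)$, with the depth $D$ given by Lemma \ref{lem:entropy}. This gives \eqref{eq:decay} for $k+1$.

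So $m$ phases reduce the bound on the errors from $\Delta$ to $\Delta/2+3m\theta$. Start with an arbitrary table, whose errors are at most $2Mh$, and repeat this $\lceil\log(4Mh/\eta)\rceil$ times. All errors are then at most $\eta/2+6m\theta=\eta$. There are $O(\ell^2)$ phases, each of depth $O(\ell^{6w-2})$ and scale $\ell$. This completes the induction.
\end{proof}

\section{Lower bounds}\label{sec:lower}
Let $B=32L$. Let $\Phi_k$ be the Boolean formula on the complete $B$-ary tree of height $k$ in which every gate outputs $1$ exactly when at least two of its inputs are $1$. An input \emph{satisfies} $\Phi_k$ if the output is $0$.

To obtain a formula with binary gates over $\{0,1,2\}$, replace each gate by a binary tree. Its root outputs $1$ if the sum of its two inputs is at least $2$, and $0$ otherwise. Its other gates output $\min(x+y,2)$ on inputs $x,y$. All these gates are monotone, and the new formula agrees with $\Phi_k$ on Boolean inputs. If $a$ is Boolean and $a'$ is a satisfying ternary input, their coordinatewise minimum is a satisfying Boolean input that is no farther from $a$. So the distances of Boolean inputs from the property are unchanged, and it suffices to prove lower bounds for $\Phi_k$.

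For a node $u$, let $d(u)$ be the least fraction of the leaves below $u$ that must be changed to make $u$ output $0$. At every gate,
\begin{equation}\label{eq:distance}
d(u)=\frac1B\Big(\sum_cd(c)-\max_cd(c)\Big),
\end{equation}
where $c$ ranges over the children of $u$. In particular, if $u$ has height $k\le L$ and all leaves below it are $1$, then $d(u)=(1-1/B)^k\ge31/32$.

\subsection{One-sided tests}
\begin{proof}[Proof of Theorem \ref{thm:one}]
The all-ones input is $\frac12$-far from satisfying $\Phi_L$. Consider an execution of a one-sided test that rejects it. The same execution rejects the input that has ones at the queried leaves and zeros elsewhere, so $\Phi_L$ outputs $1$ on that input. By induction on the height, this requires at least $2^L$ ones. Finally, $n=(32L)^L$ gives $L=\Theta(\log n/\log\log n)$.
\end{proof}

\subsection{Two-sided tests and constant $\epsilon$}
\begin{lem}\label{lem:base}
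Every $\frac1{256}$-test for $\Phi_L$ makes $\Omega(B)$ queries.
\end{lem}
\begin{proof}
We define two distributions by letting every gate mark some of its children, independently of the other gates. In $\mathcal D_{\rm acc}$, a gate marks one uniformly random child. In $\mathcal D_{\rm rej}$, it marks a uniformly random pair of children with probability $1/2$, and marks no child otherwise. A leaf is $1$ exactly when it or one of its ancestors is marked. All inputs from $\mathcal D_{\rm acc}$ satisfy $\Phi_L$.

\paragraph{Distance}
In $\mathcal D_{\rm rej}$, consider a node $u$ of height $k$, conditioned on neither $u$ nor any of its ancestors being marked. At most a $2k/B$ fraction of the leaves below $u$ are $1$, so $d(u)\le1/16$. Let $d_k$ be the expectation of $d(u)$, and suppose that $k\ge1$. If $u$ marks no child, then by \eqref{eq:distance} the conditional expectation of $d(u)$ is at least $d_{k-1}-1/(16B)$. If it marks two, the conditional expectation is at least
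\[
\Big(1-\frac2B\Big)d_{k-1}+\frac{31}{32B}\ge d_{k-1}+\frac{27}{32B}.
\]
Hence $d_k\ge d_{k-1}+1/(4B)$, and $d_L\ge1/128$. As the distance never exceeds $1/16$, it is at least $1/256$ with probability at least $1/16$.

\paragraph{Indistinguishability}
Strengthen the oracle so that a query inspects the path from the root towards the queried leaf, up to and including the first marked node. Fix a deterministic algorithm making $Q\le B-1$ queries, and a transcript that has positive probability under $\mathcal D_{\rm acc}$. Let $j_u$ be the number of inspected children of a gate $u$. The inspected nodes form a tree with at most $Q$ leaves, so $\sum_u(j_u-1)_+\le Q$.

Under either distribution, the probability of the transcript is a product over the gates. If none of the inspected children of $u$ is marked, the factor is $1-j_u/B$ under $\mathcal D_{\rm acc}$. By a union bound it is at least this large under $\mathcal D_{\rm rej}$. If exactly one of them is marked, the factor is $1/B$ under $\mathcal D_{\rm acc}$, and under $\mathcal D_{\rm rej}$ it is
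\[
\frac12\cdot\frac{B-j_u}{\binom B2}=\frac1B\Big(1-\frac{j_u-1}{B-1}\Big).
\]
So the transcript is at least $1-Q/(B-1)$ times as probable under $\mathcal D_{\rm rej}$ as under $\mathcal D_{\rm acc}$. By averaging, the same holds for the acceptance probability of a randomized algorithm.

Repeat the given test a constant number of times to reduce its error to $1/100$, and let $Q$ be the resulting number of queries. Either $Q\ge B$, or
\[
0.99\Big(1-\frac Q{B-1}\Big)\le\Pr_{\mathcal D_{\rm rej}}[\text{accept}]\le1-\frac{0.99}{16}.
\]
In both cases $Q\ge(B-1)/20$.
\end{proof}

\subsection{Small $\epsilon$}
Write $\mathrm R_\delta(f)$ for the randomized query complexity of a partial Boolean function $f$ with error $\delta$. The composition $f\circ g$ applies $g$ to disjoint blocks of variables and applies $f$ to the results. It is defined when all these applications are defined. We use the composition theorem of Gavinsky, Lee, Santha and Sanyal \cite{GLSS}: for all partial Boolean functions $f$ and $g$,
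\begin{equation}\label{eq:compose}
\mathrm R_{1/3}(f\circ g)=\Omega\Big(\mathrm R_{4/9}(f)\sqrt{\mathrm R_{1/3}(g)}\Big),
\end{equation}
with an absolute implicit constant. By error reduction, $\mathrm R_{4/9}(f)=\Omega(\mathrm R_{1/3}(f))$.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $g$ be the partial function that is $0$ on inputs satisfying $\Phi_L$, and $1$ on inputs at distance at least $1/256$ from satisfying it. Let $g_1=g$ and $g_j=g_{j-1}\circ g$. By Lemma \ref{lem:base} and \eqref{eq:compose}, we have $\mathrm R_{1/3}(g_j)\ge(c\sqrt B)^j$ for an absolute constant $c>0$.

The formula $\Phi_{jL}$ is the composition of $\Phi_{(j-1)L}$ with $\Phi_L$. Hence $g_j(a)=0$ implies that $a$ satisfies $\Phi_{jL}$. We claim that $g_j(a)=1$ implies that $a$ is at distance at least $256^{-j}$ from satisfying it. For $j=1$ this is the definition. For $j>1$, let $a'$ be a nearest satisfying input. By monotonicity we may assume that $a'\le a$. By induction, at least a $256^{-(j-1)}$ fraction of the bottom copies of $\Phi_L$ change their output when $a$ is replaced by $a'$. Each such change is from $1$ to $0$, and requires changing at least a $1/256$ fraction of the variables of that copy. This proves the claim.

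A $256^{-j}$-test for $\Phi_{jL}$ therefore computes $g_j$. Since $n=B^{jL}$ and $j\le B$, we have $\log n\le B^3$. For large $L$ this gives $c\sqrt B\ge B^{1/3}\ge(\log n)^{1/9}$, and the theorem follows.
\end{proof}

\end{document}
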